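# Contact loci of every order on smooth hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\subset\mathbb P^n$, $n\ge3$, be any smooth hypersurface of degree $d$ in characteristic zero. For $k\le d+1$, let $V_k(X)$ be the scheme of pointed lines meeting $X$ to order at least $k$ at the marked point. We prove that $V_k(X)$ has the expected dimension for $k\le n+1$, is reduced for $k\le n$, and is normal and irreducible for $k\le n-1$. All three ranges are sharp. This answers a question of Beheshti and Mukhopadhyay, who proved the dimension statement for $k=6$. More generally, any $n+1$ linearly independent polars of the equation of $X$ form a regular sequence. As an application, a smooth hypersurface of degree $d$ in $\mathbb P^{2m+1}$ contains $O_m(d^{m+1})$ linear spaces of dimension $m$, which is the optimal order of growth.

## 1. Introduction

The ground field is algebraically closed of characteristic zero. Our statements are unaffected by extensions of such fields, so we work over $\mathbb C$. Put $E=\mathbb C^{n+1}$. Unless stated otherwise, $X=\{f=0\}\subset\mathbb P^n=\mathbb P(E)$ is a smooth hypersurface of degree $d\ge2$.

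Let $\mathrm{Fl}$ be the variety of pointed lines $(\ell,p)$ in $\mathbb P^n$; it has dimension $2n-1$. For $1\le k\le d+1$, let $V_k(X)\subset \mathrm{Fl}$ be the subscheme where $f|_\ell$ vanishes to order at least $k$ at $p$. It is locally cut out by $k$ equations, so its expected dimension is $2n-k-1$.

**Question** (Beheshti–Mukhopadhyay [BM, Question 1.1]). If $X$ is smooth and $d\ge n\ge k-1$, does $V_k(X)$ have the expected dimension?

### Previously known results

Patel, Riedl, Smith and Tseng [PRST] gave a positive answer for $k\le5$. Beheshti and Mukhopadhyay [BM, Theorem 1.2] did so for $k=6$.

The scheme $V_{d+1}(X)$ is the universal line over the Fano scheme $F_1(X)$. After work of Beheshti [B], Beheshti–Riedl [BR] and others, Yu [Y] recently proved the Debarre–de Jong conjecture. He showed that
$$\dim F_1(X)\le\max\{2n-d-3,\ n-3\},$$
that $F_1(X)$ is reduced for $d\le n-1$, and that it is normal and irreducible for $d\le n-2$.

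Through the cyclic cover used in [BM, Lemma 4.1], Yu's bound also settles the Question for $k=d$, and from this one can deduce the cases $d\le n+1$. To my knowledge, the Question remained open for every fixed $k\ge7$, the missing range being $k\le n+1<d$.

### New results

We answer the Question for all $k$ and determine the ranges in which $V_k(X)$ is always reduced or always normal.

**Theorem A.** Let $n\ge3$ and $1\le k\le d+1$, and let $X\subset \mathbb P^n$ be any smooth hypersurface of degree $d\ge2$.

1. If $k\le n+1$, then $V_k(X)$ is a nonempty local complete intersection of pure dimension $2n-k-1$. If $k\ge n+2$, then $\dim V_k(X)\le n-2$.
2. If $k\le n$, then $V_k(X)$ is reduced.
3. If $k\le n-1$, then $V_k(X)$ is normal and irreducible.
4. These statements are sharp. For the Fermat hypersurface of degree $d\ge4$, the scheme $V_k(X)$ has dimension $n-2>2n-k-1$ if $k\ge n+2$, is nonreduced if $k=n+1$, and is not normal if $k=n$. It is reducible if $k=n$ is odd and $d$ is even.

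The case $k=d+1$ of (1)–(3) consists of Yu's results above, of which we obtain a new proof.

The dimension statement is a special case of an algebraic one. Fix $r\ge1$. For vectors $x_0,\dots,x_r\in E$, expand
$$f(t_0x_0+\dots+t_rx_r)=\sum_{|I|=d}F_I(x_0,\dots,x_r)\,t^I. \tag{1}$$
The polynomial $F_I$ has multidegree $I=(I_0,\dots,I_r)$. We call any linear combination of the $F_I$ a *polar* of $f$.

**Theorem B.** Let $n,r\ge1$ and let $X$ be smooth. The common zero locus in $E^{r+1}$ of any $k$ linearly independent polars of $f$ has codimension at least $\min\{k,n+1\}$. In particular, they form a regular sequence if $k\le n+1$.

Starr [S] asked for the maximal number of $m$-planes in a smooth hypersurface of degree $d$ in $\mathbb P^{2m+1}$. He noted that the Fermat hypersurface contains $1\cdot3\cdots(2m+1)\,d^{m+1}$ of them. We show that this order of growth is the largest possible. Define the Stirling numbers $s(N,l)$ by $u(u+1)\cdots(u+N-1)=\sum_l s(N,l)u^l$.

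**Corollary C.** Let $m\ge1$. A smooth hypersurface of degree $d\ge 2m+1$ in $\mathbb P^{2m+1}$ contains at most
$$N_m(d)=\sum_{l=1}^{m+1}(-1)^{m+1-l}\,s(2m+2,l)\binom{2m+3-l}{m+2}d^{\,l}$$
linear spaces of dimension $m$.

Here $N_1=11d^2-24d$ is the classical flecnode bound, and $N_2=225d^3-1370d^2+1800d$ is the bound of [BM]. The cases $m\ge3$ are new. For example,
$$N_3=6769d^4-78792d^3+274428d^2-282240d .$$

**Corollary D.**

1. *(Several contact points.)* Let $X$ be smooth, and let $k_1,\dots,k_e$ be positive integers with sum $k\le\min\{d,n\}+1$. Consider the tuples $(\ell,p_1,\dots,p_e)$ with $p_i\in\ell$ such that $f|_\ell$ vanishes on the divisor $\sum k_ip_i$. Every component of this locus has the expected dimension $2n-2+e-k$.
2. *(Osculating $r$-planes.)* Let $X$ be smooth, $1\le k\le d+1$ and $\binom{k+r-1}{r}\le n+1$. Consider the pointed $r$-planes $(\Lambda,p)$ such that $f|_\Lambda$ vanishes to order at least $k$ at $p$. Every component of this locus has the expected codimension $\binom{k+r-1}{r}$. In particular, every component of the Fano scheme $F_r(X)$ has the expected dimension if $n\ge\binom{d+r}{r}-1$.
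3. *(Singular hypersurfaces.)* If $X$ is reduced with singular locus of dimension $\sigma\ge0$, then $\dim V_k(X)\le\max\{2n-k-1,\ n+\sigma-1\}$.

For $r\ge2$, Beheshti and Riedl [BR, §3] proved that $F_r(X)$ has the expected dimension when $n\ge2\binom{d+r-1}{r}+r-2$. Since $\binom{d+r}{r}=(1+\frac rd)\binom{d+r-1}{r}$, part (2) improves their range whenever $d\ge r$.

### Method

Everything follows from Theorem 2.1: if $W\subset(\mathbb P^n)^{r+1}$ has codimension at most $n$ and lies in the divisor $\{F_I=0\}$, then the class of $W$ is divisible by the class of that divisor.

To prove this, we split the class of the small diagonal according to the degree of differential forms in each factor, and rescale the pieces. The splitting is borrowed from the proof of the holomorphic Lefschetz fixed point formula [GH, Ch. 3, §4]. The statement of Theorem 2.1 was suggested by the numerical shape of an inequality of Yu (see Remark 2.2). His proof uses Nash modifications and Schubert positivity, and we do not use his results.

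## 2. A divisibility theorem

Let $n,r\ge1$ and $P=(\mathbb P^n)^{r+1}$, with projections $\mathrm{pr}_0,\dots,\mathrm{pr}_r$. Then
$$H^*(P,\mathbb C)=\bigoplus_q H^q(P,\Omega_P^q)=\mathbb C[h_0,\dots,h_r]/(h_0^{n+1},\dots,h_r^{n+1}).$$
There are no relations in degrees at most $n$. So an irreducible closed subvariety $W\subset P$ of codimension $w\le n$ has class $p_W(h_0,\dots,h_r)$ for a unique homogeneous polynomial $p_W\in\mathbb C[\tau_0,\dots,\tau_r]$ of degree $w$. This polynomial is nonzero. For $1\le e\le n$ we have
$$\dim \mathrm{pr}_i(W)\le n-e\quad\Longrightarrow\quad \tau_i^e\mid p_W, \tag{2}$$
because the hypothesis gives $h_i^{n-e+1}[W]=0$.

**Theorem 2.1.** Let $X$ be smooth, and let $W\subset P$ be an irreducible closed subvariety of codimension $w\le n$. If $F_I$ vanishes on $W$, then $I_0\tau_0+\dots+I_r\tau_r$ divides $p_W$.

We use two standard facts. Let $M$ be a smooth variety, not necessarily complete, and let $D\subset M$ be a smooth closed subscheme of pure codimension $c$.

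**(L) Local cohomology** [H, §§1–3]. Let $U\subset M$ be an affine open set on which the ideal of $D$ is $(u_1,\dots,u_c)$. For a quasi-coherent sheaf $\mathcal F$ there is an isomorphism, functorial in $\mathcal F$,
$$H^c_{D\cap U}(U,\mathcal F)=\mathcal F(U)_{u_1\cdots u_c}\Big/\sum_j\mathcal F(U)_{u_1\cdots\widehat{u_j}\cdots u_c}.$$
In particular, the class $[\omega/(u_1\cdots u_c)]$ is zero if $\omega\in(u_1,\dots,u_c)\mathcal F(U)$.

If $\mathcal F$ is locally free, then $\mathcal H^q_D(\mathcal F)=0$ for $q\ne c$. Hence $H^c_D(M,\mathcal F)=H^0(M,\mathcal H^c_D(\mathcal F))$, and a class in this group vanishes as soon as it vanishes near each point of $D$.

**(C) The cycle class** ([G]; see also [CR, §3.1]). The local expressions
$$\left[\frac{\mathrm du_1\wedge\dots\wedge \mathrm du_c}{u_1\cdots u_c}\right]$$
glue to a class $\mathrm{cl}(D)\in H^c_D(M,\Omega^c_M)$. If $M$ is projective, its image in $H^c(M,\Omega_M^c)$ is the cohomology class of $D$, up to a nonzero normalizing constant.

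*Proof of Theorem 2.1.* If $I$ has only one nonzero entry $I_i$, then $F_I=f(x_i)$, and the claim follows from (2).

Assume that $I$ has at least two nonzero entries. The points with all coordinates nonzero are then dense in the hyperplane $\sum I_i\tau_i=0$. So we fix
$$\tau\in(\mathbb C^*)^{r+1}\quad\text{with}\quad \sum_i I_i\tau_i=0, \tag{3}$$
and prove that $p_W(\tau)=0$.

Let $\Delta\cong\mathbb P^n$ be the small diagonal of $P$, which has codimension $c=rn$. Let $Z\subset P$ be the subscheme $\{F_I=0\}$, and let $D=Z\cap\Delta$ be the scheme-theoretic intersection.

**Step 1. The divisor $Z$ along the diagonal.** Put $x_0=\dots=x_r=x$ in (1) and in its derivative with respect to $x_i$. The left sides become $(\sum t_j)^df(x)$ and $t_i(\sum t_j)^{d-1}\mathrm df_x$. Comparing coefficients of $t^I$ gives
$$F_I(x,\dots,x)=\binom dI f(x),\qquad (\mathrm dF_I)_{(x,\dots,x)}=\frac1d\binom dI\,(I_0\,\mathrm df_x,\dots,I_r\,\mathrm df_x), \tag{4}$$
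where $\binom dI$ is the multinomial coefficient. These formulas also hold after restricting every factor to the same affine chart of $\mathbb P^n$.

The first formula shows that $D\cong X$ as schemes, so $D$ is smooth. The second shows that $Z$ is smooth near $D$. The codimension of $D$ in $Z$ is
$$\big((r+1)n-1\big)-(n-1)=c.$$
Local equations $u_1,\dots,u_c$ of $\Delta$ in $P$ restrict to local equations of $D$ in $Z$.

**Step 2. A rescaled diagonal class.** Let $g$ be the $\mathcal O_P$-linear automorphism of $\Omega^1_P=\bigoplus_i\mathrm{pr}_i^*\Omega^1_{\mathbb P^n}$ that multiplies the $i$-th summand by $\tau_i^{-1}$. It induces an automorphism of $\Omega_P^c$, and hence of the cohomology of this sheaf, with or without supports. We denote all of these by $g$, and put
$$\delta=g[\Delta]\in H^c(P,\Omega^c_P).$$

Every monomial of degree $n$ in the $h_i$ has integral $1$ on $\Delta$. Therefore
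$$[\Delta]=\sum_{|J|=n}\ \prod_i h_i^{\,n-J_i}.$$
A monomial $\prod h_i^{a_i}$ of degree $c$ lies in the cohomology of the summand $\bigotimes_i\mathrm{pr}_i^*\Omega^{a_i}_{\mathbb P^n}$ of $\Omega_P^c$. On this summand $g$ is the scalar $\prod\tau_i^{-a_i}$. Thus
$$\delta=(\tau_0\cdots\tau_r)^{-n}\sum_{|J|=n}\tau^J\prod_i h_i^{\,n-J_i}.$$
Consequently, for every homogeneous polynomial $q$ of degree $n$,
$$\int_P q(h_0,\dots,h_r)\,\delta=(\tau_0\cdots\tau_r)^{-n}\,q(\tau). \tag{5}$$

**Step 3. The class $\delta$ restricts to zero in $H^c(Z,\Omega_Z^c)$.** Let $\eta\in H^c_D(Z,\Omega^c_Z)$ be the image of $g\,\mathrm{cl}(\Delta)$ under the restriction of forms $\Omega^c_P\to\Omega^c_Z$. By (C), it suffices to show that $\eta=0$.

By excision, the group $H^c_D(Z,\Omega^c_Z)$ is unchanged if we replace $Z$ by a smooth open neighbourhood of $D$. There $\Omega_Z^c$ is locally free and $D$ has codimension $c$. So by (L) the vanishing of $\eta$ can be checked locally. Locally,
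$$\eta=\left[\frac{\omega}{u_1\cdots u_c}\right],\qquad \omega=\big(g\,\mathrm du_1\wedge\dots\wedge g\,\mathrm du_c\big)\big|_Z\in\Omega^c_Z .$$

Let $z=(p,\dots,p)$ be a point of $D$. At $z$, the covectors $\mathrm du_j$ form a basis of the conormal space of $\Delta$, which is
$$\Big\{(\xi_0,\dots,\xi_r)\in (T_p^*\mathbb P^n)^{r+1}:\ \sum\xi_i=0\Big\}.$$
So the covectors $g\,\mathrm du_j$ form a basis of the space $\{\sum\tau_i\xi_i=0\}$. By (3) and (4), this space contains the nonzero covector $(\mathrm dF_I)_z$, whose kernel is $T_zZ$. Hence the $c$ covectors $g\,\mathrm du_j$ become linearly dependent on $T_zZ$, and $\omega(z)=0$.

This holds at every point of the reduced scheme $D$, and $\Omega_Z^c$ is locally free near $D$. It follows that $\omega\in(u_1,\dots,u_c)\Omega_Z^c$. By (L), $\eta=0$.

**Step 4. Conclusion.** Let $\widetilde W\to W$ be a projective resolution of singularities, and let $\nu:\widetilde W\to P$ be the induced map. Since $F_I$ vanishes on $W$, the map $\nu$ factors through $Z$. By Step 3, $\nu^*\delta=0$ in $H^c(\widetilde W,\Omega^c_{\widetilde W})$. The projection formula and (5) give
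$$0=\int_{\widetilde W}\nu^*\big(h_0^{\,n-w}\delta\big)=\int_P h_0^{\,n-w}\,p_W(h)\,\delta=(\tau_0\cdots\tau_r)^{-n}\,\tau_0^{\,n-w}\,p_W(\tau).$$
Hence $p_W(\tau)=0$. ∎

**Remark 2.2.** Let $S\subset F_1(X)$ be an irreducible closed subvariety of dimension $m\ge n-2$, whose lines sweep out a variety of dimension $y$. The pairs of points lying on a common line of $S$ form a subvariety $W\subset\mathbb P^n\times\mathbb P^n$ of codimension $2n-m-2\le n$. By (2) and Theorem 2.1, $p_W$ is divisible by
$$(\tau_0\tau_1)^{n-y}\prod_{j=1}^{d-1}\big((d-j)\tau_0+j\tau_1\big).$$
Comparing degrees gives $m\le2y-d-1$. This is Yu's inequality [Y, Theorem 1.4].

## 3. Proof of Theorem B

The $F_I$ are nonzero by (4) and have distinct multidegrees. So they form a basis of the space of polars.

Suppose first that the given polars are $F_{I^1},\dots,F_{I^k}$, for distinct multi-indices $I^1,\dots,I^k$. Let $C$ be an irreducible component of their zero locus, of codimension $w\le n$. We must show that $w\ge k$.

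The connected torus $(\mathbb C^*)^{r+1}$, which scales the vectors $x_i$, preserves the zero locus and therefore preserves $C$. Each subspace $\{x_i=0\}$ has codimension $n+1$, so it does not contain $C$. Thus $C$ is the multicone over an irreducible subvariety $W\subset P$ of codimension $w$.

By Theorem 2.1, the nonzero polynomial $p_W$ is divisible by each of the $k$ linear forms $I^j\cdot\tau$. These forms are pairwise nonproportional, because the $I^j$ are distinct and all have sum $d$. Hence $w=\deg p_W\ge k$.

Now let $G_1,\dots,G_k$ be arbitrary linearly independent polars. Choose $\lambda\in\mathbb Z^{r+1}$ such that the integers $\lambda\cdot I$, for $|I|=d$, are distinct. By Gaussian elimination we may assume that
$$G_j=F_{I^j}+\sum_{\lambda\cdot I>\lambda\cdot I^j}c_{j,I}F_I,$$
with $I^1,\dots,I^k$ distinct. The forms
$$\epsilon^{-\lambda\cdot I^j}\,G_j(\epsilon^{\lambda_0}x_0,\dots,\epsilon^{\lambda_r}x_r)$$
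are polynomial in $\epsilon$, so they define a closed subscheme of $\mathbb P(E^{r+1})\times\mathbb A^1$. Its fibres over $\epsilon\ne0$ are isomorphic to the projective zero locus of the $G_j$. Its fibre over $0$ is the projective zero locus of the $F_{I^j}$. Upper semicontinuity of fibre dimension reduces the claim to the first case.

Finally, $k$ homogeneous polynomials of positive degree whose zero locus has codimension $k$ form a regular sequence. ∎

## 4. Proof of Theorem A

Take $r=1$ and write
$$f(x+ty)=\sum_{j=0}^dF_j(x,y)\,t^j,$$
so that $F_j=F_{(d-j,j)}$. We write $(a,b)$ for $(\tau_0,\tau_1)$ and put
$$Q_k(a,b)=\prod_{j=0}^{k-1}\big((d-j)a+jb\big).$$

Let $U\subset E^2$ be the set of linearly independent pairs. Let $\pi:U\to\mathrm{Fl}$ send $(x,y)$ to the line spanned by $x$ and $y$, marked at $[x]$. This is a Zariski locally trivial principal bundle under the group of invertible upper triangular $2\times2$ matrices. As schemes,
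$$\pi^{-1}(V_k(X))=U\cap\{F_0=\dots=F_{k-1}=0\}. \tag{6}$$

### 4.1. Dimension and nonemptiness

By (6) and Theorem B, $V_k(X)$ has codimension at least $\min\{k,n+1\}$ in $\mathrm{Fl}$. It is locally cut out by $k$ equations. This proves part (1), except for nonemptiness.

The fibre of $V_k(X)\to X$ over a point $p$ is cut out by $k-1$ forms in the $\mathbb P^{n-1}$ of lines through $p$. So $V_k(X)$ is nonempty for $k\le n$.

For $k=n+1$ we compute a Chern number. Let $\mathcal S_1\subset\mathcal S_2\subset E\otimes\mathcal O$ be the tautological flag on $\mathrm{Fl}$. Put $\alpha=c_1(\mathcal S_1^\vee)$ and $\beta=c_1((\mathcal S_2/\mathcal S_1)^\vee)$. We have $\alpha^{n+1}=0$ and
$$\sum_{i=0}^n\alpha^i\beta^{n-i}=c_n(E/\mathcal S_2)=0.$$
Moreover, $\beta$ is the hyperplane class on the fibres of $\mathrm{Fl}\to\mathbb P^n$. It follows that
$$\alpha^{n+1}=\beta^{n+1}=0,\qquad\int_{\mathrm{Fl}}\alpha^n\beta^{n-1}=1,\qquad\int_{\mathrm{Fl}}\alpha^{n-1}\beta^{n}=-1. \tag{7}$$

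The scheme $V_k(X)$ is the zero scheme of a section of the rank $k$ bundle with fibre $H^0(\mathcal O_\ell(d)|_{kp})$. Filtering this bundle by order of vanishing at $p$ gives line bundles with first Chern classes $(d-j)\alpha+j\beta$, for $0\le j<k$. So its top Chern class is $Q_k(\alpha,\beta)$. Write
$$Q_{n+1}(a,b)=\sum_i e_i\,a^ib^{n+1-i}. \tag{8}$$
By (7),
$$\int_{\mathrm{Fl}}\alpha^{n-2}Q_{n+1}(\alpha,\beta)=e_2-e_1=d\cdot n!\,\Big(\sum_{j=1}^n\frac{d-j}{j}-1\Big).$$
This is positive, because $d\ge k-1=n\ge3$. Hence $V_{n+1}(X)\neq\emptyset$.

### 4.2. The singular locus

Let $\Sigma\subset V_k(X)$ be the closed subset where the $k$ local equations have linearly dependent differentials. For $k\le n+1$, part (1) shows that $\Sigma$ is the singular locus of the scheme $V_k(X)$.

The next lemma is the usual deformation argument for covering families; compare [PRST, Theorem 2.8] and [BM, Proposition 2.4].

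**Lemma 4.1.** Let $S\subset V_k(X)$ be an irreducible closed subvariety, and let $Y$ be the union of its lines. If $Y\supset X$, then $S\not\subset\Sigma$.

*Proof.* The set $Y$ is closed and irreducible, so $Y=\mathbb P^n$ or $Y=X$. Let $(s:t)$ be coordinates on $\mathbb P^1$. If $Y=\mathbb P^n$, let $\Gamma\subset\mathbb P^1$ be the subscheme $\{t^k=0\}$. If $Y=X$, let $\Gamma=\mathbb P^1$. In both cases the map
$$\Phi:E^2\to H^0(\mathcal O_\Gamma(d)),\qquad (x,y)\mapsto f(sx+ty)|_\Gamma,$$
vanishes on $\widetilde S=\pi^{-1}(S)$. The polynomials $F_0,\dots,F_{k-1}$ are among its coordinates. It therefore suffices to show that $\mathrm d\Phi$ is surjective at a general point $(x,y)\in\widetilde S$.

Since $X$ is smooth and $x,y$ are independent, $\mathrm df_{sx+ty}$ vanishes nowhere on $\mathbb P^1$. It defines an exact sequence
$$0\to \mathcal M\to E\otimes\mathcal O_{\mathbb P^1}(1)\to\mathcal O_\Gamma(d)\to0,$$
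in which $\mathcal M$ is a vector bundle. Identify $(v,v')\in E^2$ with the section $sv+tv'$ of the middle term. The map on global sections is then $\mathrm d\Phi$, so $T_{(x,y)}\widetilde S\subset H^0(\mathcal M)$.

Let $\widehat Y\subset E$ be the cone over $Y$. In both cases the fibre of $\mathcal M$ at $(0:1)$ is $T_y\widehat Y$. The map $\widetilde S\to\widehat Y$, $(x,y)\mapsto y$, is dominant, so its differential is surjective at our general point. Hence global sections generate $\mathcal M$ at $(0:1)$.

Thus the splitting of $\mathcal M$ has no summand of negative degree. So $H^1(\mathcal M)=0$, and $\mathrm d\Phi$ is surjective. ∎

**Proposition 4.2.** The codimension of $\Sigma$ in $\mathrm{Fl}$ is at least $\min\{k+2,\ n+1\}$.

*Proof.* Let $S\subset V_k(X)$ be an irreducible closed subvariety of codimension $w\le\min\{k+1,n\}$ in $\mathrm{Fl}$. By Lemma 4.1, it suffices to show that the union $Y$ of its lines contains $X$. Consider
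$$W=\{(p,p') : p'\in\ell\text{ for some }(\ell,p)\in S\}\subset\mathbb P^n\times\mathbb P^n .$$
This set is closed and irreducible of dimension $\dim S+1$, so it has codimension $w$. We have $\mathrm{pr}_1(W)=Y$ and $\mathrm{pr}_0(W)\subset X\cap Y$.

The polars $F_0,\dots,F_{k-1}$ vanish on $W$. By Theorem 2.1,
$$p_W=q\cdot Q_k,\qquad q\ne0,\qquad\deg q=w-k\le1.$$
In particular, $q$ is not divisible by both $a$ and $b$. We apply (2) in each of the resulting cases.

- If $a\nmid q$, then $a^2\nmid p_W$. So $\dim\mathrm{pr}_0(W)\ge n-1$, and $X=\mathrm{pr}_0(W)\subset Y$.
- If $b\nmid q$ and $k\le d$, then $b\nmid p_W$. So $Y=\mathbb P^n$.
- If $b\nmid q$ and $k=d+1$, then $b^2\nmid p_W$. So $\dim Y\ge n-1$. Here all the lines lie in $X$, so $Y=X$. ∎

We can now prove parts (2) and (3). For $k\le n+1$, the scheme $V_k(X)$ is a local complete intersection, hence Cohen–Macaulay. By Proposition 4.2, its singular locus has codimension at least $\min\{2,\ n+1-k\}$ in it. Serre's criteria show that $V_k(X)$ is reduced for $k\le n$ and normal for $k\le n-1$.

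Let $k\le n-1$. Each fibre of the proper map $V_k(X)\to X$ is cut out by at most $n-2$ forms in $\mathbb P^{n-1}$, so it is nonempty and connected. Since $X$ is connected, so is $V_k(X)$. Being connected and normal, it is irreducible.

### 4.3. Sharpness

Let $f=z_0^d+\dots+z_n^d$ with $d\ge4$, and let $k\ge n\ge3$. Choose $\zeta$ with $\zeta^d=-1$. Take $x=(1,\zeta,0,\dots,0)$ and $y=(0,0,y_2,\dots,y_n)\neq0$. Then
$$f(x+ty)=t^df(y),\qquad \mathrm df_{x+ty}=\mathrm df_x+t^{d-1}\mathrm df_y .$$
The value $(\mathrm dF_2)_{(x,y)}(v,v')$ is the coefficient of $t^2$ in $\mathrm df_{x+ty}(v+tv')$. This coefficient is zero because $d\ge4$. Thus $\mathrm dF_2=0$ at $(x,y)$.

If $k\le d$, these pointed lines form a copy of $\mathbb P^{n-2}$ in $\Sigma$. If $k=d+1$, take the $(n-3)$-dimensional family of these lines with $f(y)=0$, and let the marked point vary. The rank of $(\mathrm dF_0,\dots,\mathrm dF_d)$ does not depend on the basis chosen for the line, so all these pointed lines lie in $\Sigma$.

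In both cases $\dim\Sigma\ge n-2$. Together with part (1), this gives the following.

- If $k\ge n+2$, then $\dim V_k(X)=n-2$.
- If $k=n+1$, then $V_k(X)$ is singular along a whole component, so it is nonreduced.
- If $k=n$, then $V_k(X)$ is singular in codimension one, so it is not normal.

Finally, let $k=n$ be odd and $d$ even. Write $x_i,y_i$ for the coordinates of $x,y$. Let $U'\subset\pi^{-1}(V_n(X))$ be the open set where all $x_i\ne0$ and the ratios $\rho_i=y_i/x_i$ are distinct. Its equations are $\sum_i x_i^d\rho_i^j=0$ for $0\le j<n$. By Lagrange interpolation, they say that
$$x_i^d=\frac{\kappa}{\prod_{l\ne i}(\rho_i-\rho_l)}\qquad(0\le i\le n)$$
for some $\kappa\neq 0$, and then $\kappa=\sum_i x_i^d\rho_i^n$. In particular, $U'$ is nonempty.

Multiplying these equations shows that the regular function
$$\kappa^{-(n+1)/2}\prod_i x_i^{d/2}\prod_{i<l}(\rho_i-\rho_l)$$
has constant nonzero square on $U'$. The function changes sign when $x_0$ and $y_0$ are both multiplied by a primitive $d$-th root of unity. So $U'$ is disconnected, and $V_n(X)$ is reducible. This completes the proof of Theorem A. ∎

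## 5. Proofs of the corollaries

*Proof of Corollary C.* We follow the counting method of [PRST, §4]. Put $n=2m+1$. By Theorem A, $V_{n+1}(X)$ has pure dimension $2m-1$. Its fundamental cycle therefore has class $Q_{n+1}(\alpha,\beta)$.

For each $m$-plane $\Lambda\subset X$, the pointed lines in $\Lambda$ form an irreducible subvariety $\mathrm{Fl}(\Lambda)\subset V_{n+1}(X)$ of dimension $2m-1$. So distinct $m$-planes give distinct components of $V_{n+1}(X)$.

Let $\theta=\alpha\,(\alpha\beta)^{m-1}$. This is the class of the Schubert variety on which $\ell$ lies in $m-1$ given general hyperplanes and $p$ lies in one more. By Kleiman transversality on the homogeneous space $\mathrm{Fl}$, the class $\theta$ has nonnegative degree on every component of $V_{n+1}(X)$. It has degree $1$ on each $\mathrm{Fl}(\Lambda)$. By (7) and (8), the number of $m$-planes is therefore at most
$$\int_{\mathrm{Fl}}\theta\cdot Q_{n+1}(\alpha,\beta)=e_{m+1}-e_m .$$

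To evaluate this, write
$$Q_{n+1}=\prod_{j=0}^{n}\big(d\cdot a+j(b-a)\big)=\sum_l s(n+1,l)\,d^{\,l}a^l(b-a)^{n+1-l}.$$
Then
$$e_i=\sum_l(-1)^{i-l}s(n+1,l)\binom{n+1-l}{i-l}d^{\,l},$$
and Pascal's rule gives $e_{m+1}-e_m=N_m(d)$. ∎

*Proof of Corollary D.* In (1) and (2), the locus is locally cut out by as many equations as its expected codimension. So only a lower bound on the codimension is needed.

(1) The space $U\times(\mathbb P^1)^e$ is a principal $\mathrm{GL}_2$-bundle over the space of lines with $e$ marked points. A point of $(\mathbb P^1)^e$ determines a divisor of degree $k\le d+1$ on $\mathbb P^1$. Vanishing on this divisor imposes $k$ independent linear conditions on binary forms of degree $d$. So, over each point of $(\mathbb P^1)^e$, the preimage of our locus is cut out in $U$ by $k$ linearly independent polars. By Theorem B it has codimension at least $k$ in every fibre, and hence in the total space.

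(2) Pull back to the bundle of bases $(x_0,\dots,x_r)$ of $\Lambda$ with $p=[x_0]$, which is an open subset of $E^{r+1}$. The equations become the $\binom{k+r-1}{r}$ polars $F_I$ with $I_1+\dots+I_r<k$, and Theorem B applies. For $k=d+1$, the locus is the universal $r$-plane over $F_r(X)$.

(3) Since $X$ is reduced, $\sigma\le n-2$. Let $E'\subset E$ be a general subspace of dimension $n-\sigma\ge2$. By Bertini's theorem, $f|_{E'}$ defines a smooth hypersurface in $\mathbb P(E')$.

Every component of the cone $C=\{F_0=\dots=F_{k-1}=0\}\subset E^2$ contains the origin. So the codimension of $C$ in $E^2$ is at least that of $C\cap(E')^2$ in $(E')^2$. By Theorem B applied to $f|_{E'}$, the latter is at least $\min\{k,\ n-\sigma\}$. The claim now follows from (6). ∎

## References

[B] R. Beheshti, *Lines on projective hypersurfaces*, J. Reine Angew. Math. 592 (2006), 1–21.

[BM] R. Beheshti and S. Mukhopadhyay, *Higher-order tangent lines to smooth hypersurfaces*, arXiv:2610.28558.

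[BR] R. Beheshti and E. Riedl, *Linear subspaces of hypersurfaces*, Duke Math. J. 170 (2021); arXiv:1903.02481.

[CR] A. Chatzistamatiou and K. Rülling, *Higher direct images of the structure sheaf in positive characteristic*, Algebra Number Theory 5 (2011), 693–775.

[GH] P. Griffiths and J. Harris, *Principles of Algebraic Geometry*, Wiley, 1978.

[G] A. Grothendieck, *Théorèmes de dualité pour les faisceaux algébriques cohérents*, Séminaire Bourbaki, Exp. 149 (1957).

[H] R. Hartshorne, *Local Cohomology* (a seminar given by A. Grothendieck), Lecture Notes in Math. 41, Springer, 1967.

[PRST] A. Patel, E. Riedl, G. Smith and D. Tseng, *Lines highly tangent to a hypersurface*, arXiv:2208.04393.

[S] J. Starr, appendix to T. D. Browning and D. R. Heath-Brown, *The density of rational points on non-singular hypersurfaces, II*, Proc. London Math. Soc. 93 (2006), 273–303.

[Y] C. Yu, *Dimensions of Fano schemes of lines on hypersurfaces*, arXiv:2610.38812.
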